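\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\wS}{\widetilde{S}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\numberwithin{equation}{section}

\title{Superrigidity of Symmetric Mapping Class Groups}
\author{Claude}
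\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wS\to S$ be a regular cover of a surface of genus $g$ with arbitrary finite deck group $G$. We classify the irreducible representations of its symmetric mapping class group in dimension at most $2^{g/5-s-1}$, where $s$ depends only on $G$ and equals $2$ for every nontrivial cyclic group. Up to a character, each of them is a summand of a tensor power of the Prym representation. The statement fails in dimension $3^g$. As an application, we show that a family of abelian varieties on the moduli space of $G$-covers is built from Prym varieties if its dimension lies in this exponential range, or if it has unipotent monodromy around one boundary divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface of genus $g$, and let $\wS\to S$ be a connected regular cover with finite deck group $G$. The \emph{symmetric mapping class group} $\Mod(\wS,G)$ consists of the isotopy classes of orientation-preserving $G$-equivariant homeomorphisms of $\wS$ that are the identity on $\partial\wS$. If $\partial S\neq\emptyset$, it is a finite-index subgroup of $\Mod(S)$. If $S$ is closed, it is the centralizer of $G$ in $\Mod(\wS)$ by Birman--Hilden \cite{BH}, and is a finite extension of a finite-index subgroup of $\Mod(S)$. We allow any monodromy around $\partial S$, so branched covers are included. Let $\cH$ be the first complex homology of the closed surface obtained from $\wS$ by gluing in disks. The action
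\[\Mod(\wS,G)\longrightarrow\GL(\cH)\]
is the \emph{Prym representation}.

A basic problem about finite-index subgroups of $\Mod(S)$ is to determine their linear representations. In dimension one this is the computation of the abelianization, carried out for cyclic covers of prime degree by Sato \cite{Sato} and Zhong \cite{ZhongAb}. For $\Mod(S)$ itself, representations were classified up to dimension $2g$ by Franks--Handel \cite{FH} and Korkmaz \cite{Korkmaz}. The range was extended to $2g+1$ by Kasahara \cite{Kasahara}, to $3g-3$ by Kaufmann--Salter--Zhang--Zhong \cite{KSZZ}, and to $4g-4$ by Brevidelli \cite{Brev}. The authors of \cite{KSZZ} ask for a version for finite-index subgroups, and single out the groups attached to covers. For these groups the earlier classifications stop at dimension $2g$. They are due to Serv\'an \cite{Servan} for double covers and to Zhong \cite{ZhongRig} for triple covers.

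In this paper we solve this problem for every finite group $G$, in a range of dimensions that is exponential in $g$. Write $S_h^1$ for a surface of genus $h$ with one boundary component, and call a subsurface homeomorphic to $S_1^1$ a \emph{handle}. Let $s=s(G)$ be the least positive integer such that every homomorphism $\pi_1(S_s^1)\to G$ is trivial on some handle. We have $s\le 2|G|-1$ in general, and $s\le r+1$ if $G$ is abelian of rank $r$ (Lemma~\ref{lem:s}). Our first main theorem is the following.

\begin{theorem}\label{thm:dim}
Let $V$ be an irreducible complex representation of $\Mod(\wS,G)$ with
\[\dim V\le 2^{\,g/5-s-1}.\]
Then $V$ is the tensor product of a character and a direct summand of $\cH^{\otimes m}$ for some $m\ge0$.
\end{theorem}

This is an analogue of Margulis superrigidity, with the Zariski closure of the Prym representation as the ambient algebraic group. For cyclic covers it gives an explicit list, in a range that does not depend on the degree.

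\begin{corollary}\label{cor:cyclic}
Let $S$ be closed, let $G=\ZZ/p\ZZ$ with $p$ an odd prime, and let $\cH=\cH_0\oplus\dots\oplus\cH_{p-1}$ be the eigenspace decomposition. Every irreducible representation of $\Mod(\wS,G)$ of dimension at most $2^{g/5-3}$ has the form
\[\chi\otimes V_0\otimes V_1\otimes\dots\otimes V_{(p-1)/2}.\]
Here $\chi$ is one of the $p^2$ characters found in \cite{ZhongAb}, $V_0$ is an irreducible algebraic representation of $\Sp(\cH_0)$, and $V_j$ is an irreducible algebraic representation of $\GL(\cH_j)$ for $j\ge1$.
\end{corollary}

The exponential shape of the bound in Theorem~\ref{thm:dim} is optimal. Indeed, a Weil representation of $\Sp_{2g}(\mathbb F_3)$ has dimension $(3^g-1)/2$. Its pullback to $\Mod(\wS,G)$ has a constituent with finite nonabelian image, and such a constituent is not of the stated form (see \S\ref{sec:prym}).

Theorem~\ref{thm:dim} follows from a result with no hypothesis on the dimension. Call a subsurface or curve in $S$ \emph{trivial} if the cover is trivial over it. Call a simple closed curve \emph{good} if it is a nonseparating curve in a trivial handle. The Dehn twist $T_c$ about a good curve lifts, sheet by sheet, to an element of $\Mod(\wS,G)$ that we also denote by $T_c$. A representation has \emph{degree at most $d$} if
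\[(T_{c_0}-1)(T_{c_1}-1)\cdots(T_{c_d}-1)=0\]
whenever $c_0,\dots,c_d$ are nonseparating curves in pairwise disjoint trivial handles. For example, $\cH^{\otimes d}$ has degree at most $d$.

\begin{theorem}\label{thm:deg}
Let $g\ge 12d+5s+5$. Every finite-dimensional irreducible complex representation of $\Mod(\wS,G)$ of degree at most $d$ is the tensor product of a character and a direct summand of $\cH^{\otimes m}$ for some $m\ge0$.
\end{theorem}

We now turn to moduli spaces. Let $S$ be closed, and let $\mathcal R$ be the moduli stack of unramified $G$-covers $\widetilde X\to X$ of the topological type of $\wS\to S$. Its fundamental group is $\Mod(\wS,G)$. The rigidity theorems of Farb \cite{Farb}, Serv\'an \cite{Servan} and Zhong \cite{ZhongRig} determine the families of principally polarized abelian varieties on $\mathcal R$ for $|G|\le3$, in relative dimension at most $g$ or $g-1$. Up to isogeny, we obtain the following classification.

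\begin{theorem}\label{thm:av}
Let $\mathcal A\to\mathcal R$ be a polarized abelian scheme of relative dimension $h$. Assume one of the following:
\begin{enumerate}
\item $2h\le2^{\,g/5-s-1}$;
\item $g\ge5s+17$, and the twist about a good curve has unipotent monodromy.
\end{enumerate}
Then, on a finite abelian \'etale cover of $\mathcal R$, the scheme $\mathcal A$ is isogenous to the product of a constant abelian variety and an abelian subscheme of a power of $\Jac(\widetilde X)$.
\end{theorem}

In case (2) the dimension $h$ is arbitrary. Zhong \cite[\S1]{ZhongRig} conjectured that, for triple covers and $g<h<2g-2$, every nonconstant holomorphic map from $\mathcal R$ to the moduli space of principally polarized abelian $h$-folds is $\Jac(X)$ times a constant. For $g\ge55$, case (1) proves this up to isogeny and finite base change.

We note that our proofs need a large trivial subsurface. They do not apply to arbitrary finite-index subgroups of $\Mod(S)$, such as the level subgroups. We have not optimized the constants.

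Several ideas come from earlier work. Induction through the images of $T_c-1$ goes back to \cite{FH,Korkmaz}, and our notion of degree is modeled on polynomial coefficient systems. Lemma~\ref{lem:one} is related to Trapp's representation \cite{Trapp} and to the analysis of square-zero twists in \cite{KSZZ,Brev}. Trivial handles were used by Dunfield--Thurston \cite{DT}, Putman \cite{PutPartial} and Looijenga \cite{Loo}. Point-pushing subgroups were used to relate finite-index subgroups to Prym representations by Putman--Wieland \cite{PW}.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:top} shows that the good twists generate the commutator subgroup. Section~\ref{sec:deg} collects facts on representations of bounded degree. Section~\ref{sec:closure} is the core of the paper. There we show, by induction on the degree, that disk-pushing subgroups act unipotently. This forces the representation to be of Prym type on subsurfaces, and an averaging argument passes from subsurfaces to $S$. Section~\ref{sec:proofs} deduces the theorems.

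\section{The commutator subgroup of $\Mod(\wS,G)$}\label{sec:top}

Until Section~\ref{sec:proofs} we assume $\partial S\ne\emptyset$, and we write $\Gamma(S)=\Mod(\wS,G)$. A mapping class of $S$ lies in $\Gamma(S)$ exactly when it preserves parallel transport along all paths with endpoints on $\partial S$. Let $\Gamma_0(S)\trianglelefteq\Gamma(S)$ be generated by the twists about good curves. We use the same notation for a subsurface with the restricted cover, and we suppress the maps given by extension by the identity. We write $S_c$ for $S$ cut along a curve $c$, and $\natural$ for boundary connected sum. Basic facts on mapping class groups can be found in \cite{FM}.

We will use the following observations without comment.
\begin{enumerate}
\item If $Y$ is trivial, then $\Gamma(Y)=\Mod(Y)$. Two disjoint trivial subsurfaces joined by one band form a trivial subsurface.
\item Removing a trivial handle keeps the cover connected. A surface of genus at least $s+j-1$ contains $j$ disjoint trivial handles.
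\item Pushing a trivial handle $H$ around a loop in its complement gives an element of $\Gamma(S)$. This element permutes the lifts of $H$ by the monodromy of the loop. These pushes act transitively on the arcs in $S\setminus H$ from a given point of $\partial S$ to $\partial H$.
\item Let $c$ be a good curve. Pushing one of the two new boundary components of $S_c$ around a loop $\delta$ multiplies the monodromy of a curve crossing $c$ once by that of $\delta$. It does not change transport along paths in $S_c$ with endpoints on $\partial S$.
\end{enumerate}

The first bound below is a variant of \cite[\S6]{DT}.

\begin{lemma}\label{lem:s}
We have $s\le2|G|-1$, and $s\le r+1$ if $G$ is abelian of rank $r$. The group $G$ is generated by $2s-2$ elements.
\end{lemma}

\begin{proof}
For a suitable standard basis $a_i,b_i$ of a surface group, each product $a_i\cdots a_j$ or $b_i\cdots b_j$ is a nonseparating simple loop. In genus at least $|G|$, one of the loops $a_i\cdots a_j$ has trivial monodromy, by the pigeonhole principle. Cutting repeatedly, we find $|G|$ disjoint trivial curves with connected complement in genus $2|G|-1$. Take them to be $a_1,\dots,a_{|G|}$. Some loop $b_i\cdots b_j$ is then trivial, and together with $a_j$ it spans a trivial handle.

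If $G$ is abelian of rank $r$, the cover is determined by $r$ integral cohomology classes. They lie in a unimodular symplectic sublattice of rank $2r$, which gives the second bound. Finally, start with a surjection onto $G$ in large genus and remove trivial handles until the genus is $s-1$. This gives the last claim.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $j\ge1$ and $g\ge2s+j$. Then $\Gamma_0(S)$ is perfect, and it acts transitively on oriented good curves and on ordered $j$-tuples of disjoint trivial handles. For each good curve $c$, it is generated by $T_c$ and the twists about trivial curves that meet $c$ once.
\end{lemma}

\begin{proof}
Each good curve lies in a trivial $S_3^1$, whose mapping class group is perfect and generated by nonseparating twists. So $\Gamma_0(S)$ is perfect.

Consider the graph of subsurfaces $X\cong S_s^1$, with edges given by disjointness. We show that it is connected by Putman's method \cite{PutConn}. The group $\Mod(S)$ is transitive on vertices. Let $X$ be a neighborhood of the first $2s$ curves in the chain of the standard twist generators \cite[Corollary~4.16]{FM}. Only one generator $T_e$ moves $X$, and $X\cup e$ lies in a copy of $S_{s+1}^1$. The complement of this copy has genus at least $s$, so $X$ and $T_eX$ have a common neighbor. Hence the graph is connected.

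Every vertex contains a trivial handle, and every trivial handle is disjoint from some vertex. So any two trivial handles are joined by a sequence of trivial handles in which consecutive terms are disjoint. Two consecutive terms lie in a trivial $S_2^1$. This gives transitivity on handles and on oriented good curves. Transitivity on tuples follows by removing handles one at a time.

Let $\Lambda_c$ be the group generated by the twists in the last assertion. If $b$ is trivial and meets $c$ once, then $T_cT_b\in\Lambda_c$ carries $c$ to $b$, so $\Lambda_b=\Lambda_c$. By the previous paragraph, $\Lambda_c$ is independent of $c$. Hence it equals $\Gamma_0(S)$.
\end{proof}

Let $c$ be a trivial boundary component of $S$, and let $\widehat S$ be obtained by capping $c$ with a disk. The disk-pushing subgroup of $\Mod(S)$ is a central extension of $\pi_1(\widehat S)$ by $\langle T_c\rangle$. Let $P_c(S)\trianglelefteq\Gamma(S)$ be the preimage in it of
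\[K=\ker\bigl(\pi_1(\widehat S)\to G\bigr).\]
Up to a power of $T_c$, the push along a simple loop is $T_{\gamma'}T_\gamma^{-1}$, where $\gamma$, $\gamma'$ and $c$ bound a pair of pants.

\begin{lemma}\label{lem:push}
If $g\ge s+1$, then $P_c(S)$ is generated by the elements $T_{\gamma'}T_\gamma^{-1}$ in which $\gamma$ and $\gamma'$ are good and bound a pair of pants with $c$. In particular, $P_c(S)\subset\Gamma_0(S)$, and $P_c(S)$ acts trivially on $\cH$.
\end{lemma}

\begin{proof}
Let $P'$ be the group generated by these elements. The entire disk-pushing subgroup preserves the isomorphism class of the cover, so it normalizes $P'$. The lantern relation in a trivial subsurface of genus two containing $c$ shows that $T_c\in P'$. It remains to prove that the normal subgroup $P'/\langle T_c\rangle$ of $\pi_1(\widehat S)$ is all of $K$.

Write $\widehat S=R\,\natural\,H$, where $H$ is a trivial handle with standard loops $a,b$. Both loops lie in $P'/\langle T_c\rangle$. Let $\delta\in K\cap\pi_1(R)$. Cut along a curve in $H$ parallel to $a$, and push one side along $\delta$. This takes $b$ to a simple loop that has trivial monodromy, meets that curve once, and equals $b\delta$ modulo the normal closure of $a$. Hence $\delta\in P'/\langle T_c\rangle$. The elements $a$, $b$ and $\delta$ normally generate $K$.

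The last claim holds because corresponding lifts of $\gamma$ and $\gamma'$ are homologous after capping.
\end{proof}

\begin{proposition}\label{prop:comm}
If $g\ge5s+1$, then $\Gamma_0(S)$ is the commutator subgroup of $\Gamma(S)$.
\end{proposition}

\begin{proof}
Since $\Gamma_0(S)$ is perfect, it suffices to show that $\Gamma(S)/\Gamma_0(S)$ is abelian. Split off $4s+2$ trivial handles. By (4) and Lemma~\ref{lem:s}, after applying a homeomorphism we can arrange that the first $2s+1$ handles have monodromy generating $G$, and that the last $2s+1$ do as well. This gives disjoint subsurfaces $Y,Y'\cong S_{2s+1}^1$ with connected covers. The groups $\Gamma(Y)$ and $\Gamma(Y')$ commute, so it is enough to prove that $\Gamma(S)=\Gamma_0(S)\Gamma(Y)$.

We can reduce $S$ to a collar neighborhood of $Y$ by cutting successively along nonseparating arcs disjoint from $Y$. It therefore suffices to show that
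\[\Gamma(S)=\Gamma_0(S)\,\Gamma(S_\alpha)\]
for one such arc $\alpha$, assuming only that $S$ contains $Y$. Here $\Gamma(S_\alpha)$ maps onto the stabilizer of $\alpha$.

Let $H\subset Y$ be a trivial handle and $c\subset H$ a good curve. Choose a curve $e$ that meets each of $\alpha$ and $c$ once. Applying (4) to a loop in $Y\setminus H$, we may assume that $e$ is trivial, hence good. The arc $\alpha^*=T_e\alpha$ meets $c$ once.

Let $f\in\Gamma(S)$. By Lemma~\ref{lem:trans}, we may multiply $f$ by an element of $\Gamma_0(S)$ and assume that it fixes $c$ pointwise. In $S_c$, each of $\alpha^*$ and $f\alpha^*$ becomes a pair of disjoint arcs from $\partial S$ to the two new boundary components $c^+$ and $c^-$. So there is a framed pure braid $\beta$ of $c^+$ and $c^-$ with $\beta\alpha^*=f\alpha^*$. This braid preserves transport along $\alpha^*$ and along paths in $S_c$ with endpoints on $\partial S$. Hence $\beta\in\Gamma(S)$.

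The lift of $\beta$ permutes the lifts of $c$. Choose a push $h\in\Gamma(Y)$ of $H$ that induces the same permutation. Then $\beta h^{-1}$ is a framed braid whose two strands have trivial monodromy. It thus lies in the group generated by $P_{c^+}(S_c)$ and $P_{c^-}(S_c)$, and so in $\Gamma_0(S)$ by Lemma~\ref{lem:push}. The element $T_e^{-1}\beta^{-1}fT_e$ fixes $\alpha$, and it is congruent to $h^{-1}f$ modulo $\Gamma_0(S)$. Since $h\in\Gamma(S_\alpha)$, the proof is complete.
\end{proof}

We next fix a family of subsurfaces. Assume $g\ge2s+3$, and write
\begin{equation}\label{eq:AB}
S=A\,\natural\,B,\qquad \operatorname{genus}(A)=2s+1,\qquad B\cong S_n^1\text{ trivial},\qquad n=g-2s-1.
\end{equation}
Choose $n$ disjoint handles in $B$, joined by disjoint tethers to the gluing arc. For $I\subset\{1,\dots,n\}$, let $B_I$ be a neighborhood in $B$ of the gluing arc together with the tethered handles indexed by $I$. Put $A_I=A\cup B_I$. Let $E_i$ be the first complex homology of the $i$th handle, and put $E_I=\bigoplus_{i\in I}E_i$ and $E=H_1(B;\CC)$.

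\begin{lemma}\label{lem:local}
If $|I|\ge2$, then $\Gamma_0(A_I)$ is generated by the groups $\Gamma_0(A_{\{i,j\}})$ for distinct $i,j\in I$.
\end{lemma}

\begin{proof}
Fix $i\in I$, and let $b,c$ be curves in the $i$th handle that meet once. Every trivial curve in $A_I$ meeting $c$ once has the form $x(b)$ with $x\in P_{c^+}((A_I)_c)$. Indeed, pushing $c^+$ is transitive on arcs from $c^+$ to $c^-$, and (4) shows that the push has trivial monodromy. By Lemma~\ref{lem:trans}, the group $\Gamma_0(A_I)$ is generated by $T_b$ and $P_{c^+}((A_I)_c)$.

The cover of $A$ is connected and the added handles are trivial. So $P_{c^+}((A_I)_c)$ is generated by its subgroups $P_{c^+}((A_{\{i,j\}})_c)$. By Lemma~\ref{lem:push}, these lie in $\Gamma_0(A_{\{i,j\}})$.
\end{proof}

\section{Representations of bounded degree}\label{sec:deg}

All modules are finite-dimensional over $\CC$, and we write $N_c=T_c-1$. A bound on the degree passes to subquotients and to restrictions to subsurfaces. Degrees are subadditive under tensor products, since $T\otimes T-1=N\otimes T+1\otimes N$. They are unchanged by taking duals.

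\begin{lemma}\label{lem:dim}
If $g\ge3d+s+2$, then every $\Gamma(S)$-module $V$ with $\dim V<6^{d+1}$ has degree at most $d$.
\end{lemma}

\begin{proof}
Any $d+1$ disjoint trivial handles extend to disjoint trivial subsurfaces $Z_0,\dots,Z_d\cong S_3^1$. The groups $\Mod(Z_i)$ commute and are perfect, so the product of their augmentation ideals is idempotent. If this product is nonzero on $V$, it is therefore nonzero on some composition factor of $V$ under $\prod\Mod(Z_i)$. That factor is a tensor product of $d+1$ nontrivial irreducible modules. Each has dimension at least $6$ by \cite[Theorem~1]{Korkmaz}, which is a contradiction.
\end{proof}

We need two lemmas on symplectic groups. Let $F=E_1\oplus\dots\oplus E_m$ be a sum of $m\ge2$ symplectic planes, and let $\tau_i$ be an elementary transvection of $E_i$. Permutations of the planes are elements of $\Sp_{2m}(\ZZ)$.

\begin{lemma}\label{lem:sp}
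Let $X$ be an $\Sp_{2m}(\ZZ)$-module on which transvections are unipotent. Suppose that $(\tau_1-1)\cdots(\tau_{r+1}-1)=0$ on $X$, where $r<m$. Then $X$ extends to an algebraic $\Sp(F)$-module, and each irreducible constituent occurs in $F^{\otimes j}$ for some $j\le r$.
\end{lemma}

\begin{proof}
By superrigidity \cite[\S16]{BMS}, \cite{Margulis}, the action agrees with an algebraic one on a finite-index subgroup. A unipotent matrix is determined by any of its nonzero powers, so the two actions agree on transvections, and hence everywhere.

Suppose a constituent has highest weight $\lambda$ with $|\lambda|>r$. Then $\lambda$ dominates a partition of $|\lambda|$ with at least $r+1$ and at most $m$ parts. This partition is a weight of $X$. So $X$ has a constituent under $\prod_{i\le r+1}\Sp(E_i)$ that is nontrivial on every factor, contrary to the hypothesis.
\end{proof}

We say that $x\in X$ is \emph{supported on} $I\subset\{1,\dots,m\}$ if it is fixed by $\Sp(E_I^\perp)$.

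\begin{lemma}\label{lem:avg}
Let $X$ be as in Lemma~\ref{lem:sp}, and let $x\in X$ be supported on $I$. Let $J$ be disjoint from $I$, with $|J|=r$. Then $x$ is a sum of vectors, each of which is supported on a subset of $I\cup J$ of size at most $2r$ and lies in the span of the translates of $x$ by permutations of $I\cup J$.
\end{lemma}

\begin{proof}
By the first fundamental theorem of invariant theory, the $\Sp(E_I^\perp)$-invariants in $F^{\otimes j}$ are spanned by tensors on $E_I$ with copies of the symplectic bivector of $E_I^\perp$ inserted. This bivector is the difference of the bivectors of $F$ and $E_I$. Inserting the bivector of $F$ is an $\Sp(F)$-equivariant map. We may therefore assume that $X$ is a sum of spaces $F^{\otimes j}$ with $j\le r$, and that $x$ lies in the corresponding sum of the $E_I^{\otimes j}$. Write
\[x=\sum_{O\subset I,\ |O|\le r}x_O,\]
where $x_O$ involves only $E_O$.

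For $Q\subset I$ with $|Q|\le r$, let $q_Q$ be the average of the permutations $\prod_{i\in Q}(i\ \sigma(i))$ over all injections $\sigma\colon Q\to J$. Then $q_Qx_O=q_{Q\cap O}x_O$. For an arbitrary $Q\subset I$, define
\[y(Q)=\sum_O q_{Q\cap O}\,x_O.\]
This vector is supported on $(I\setminus Q)\cup J$. It equals $q_Qx$ when $|Q|\le r$.

Suppose that a function on subsets of $I$ is a sum of functions, each depending only on the intersection with some set of size at most $r$. By M\"obius inversion, each of its values is a linear combination of its values on sets of size at most $r$. Applying this to $y$, we see that every $y(Q)$ lies in the span of the translates of $x$. Applying it to $Q\mapsto y(I\setminus Q)$, we see that $x=y(\emptyset)$ is a combination of the vectors $y(I\setminus Q)$ with $|Q|\le r$. These are supported on $Q\cup J$.
\end{proof}

The last lemma of this section treats degree one. We call a subsurface \emph{nonseparating} if its complement is connected.

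\begin{lemma}\label{lem:one}
Let $Z=S_3^1$. Let $U$ be a $\Mod(Z)$-module on which $N_aN_b=0$ whenever $a,b$ are disjoint curves with connected complement. Let $\Pi\subset Z$ be a nonseparating pair of pants with boundary $c,c',c''$, and put
\[U_\Pi=N_cU+N_{c'}U+N_{c''}U.\]
Suppose that $\gamma,\gamma',c$ also bound a nonseparating pair of pants. Let $e$ be a nonseparating curve that is disjoint from $c$ and meets each of $\gamma,\gamma'$ at most once. Then
\[(T_{\gamma'}T_\gamma^{-1}-1)N_eU\subset U_\Pi.\]
\end{lemma}

\begin{proof}
Let $a$ be nonseparating. The surface $Z_a$ has genus two, so $\Mod(Z_a)$ is generated by twists about nonseparating curves \cite[Corollary~4.16]{FM}. Hence $\Mod(Z_a)$ fixes $N_aU$ pointwise. In particular $N_a^2=0$.

If $a$ and $b$ meet once, the braid relation now reads
\[N_a+N_aN_bN_a=N_b+N_bN_aN_b.\]
The image of this operator is fixed by $\Mod(Z_a)$ and by $\Mod(Z_b)$, which together generate $\Mod(Z)$. So the image is a trivial submodule, independent of the pair $(a,b)$, and it is contained in $N_cU$. After dividing by it, we may assume that $N_bN_aN_b=-N_b$ for all such pairs.

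Orient $e$ and fix $u\in N_eU$. Since the stabilizer of the oriented curve $e$ fixes $u$, the formula $v(fe)=fu$ defines an equivariant function on oriented nonseparating curves, with $v(a)\in N_aU$. If $a$ and $b$ meet once, then
\[T_bT_av(b)=N_av(b),\qquad T_aT_b^2T_av(b)=-v(b).\]
The class $T_bT_a$ takes $b$ to $a$, and $T_aT_b^2T_a$ reverses the orientation of $b$. Thus $v$ changes sign when the orientation is reversed. Moreover,
\begin{equation}\label{eq:PL}
T_av(b)=v(b)+\langle a,b\rangle v(a)\qquad\text{if $a$ and $b$ meet at most once.}
\end{equation}
Here $\langle\ ,\ \rangle$ is the algebraic intersection number, normalized so that the same formula holds in homology.

For a nonseparating pair of pants, let $z$ be the sum of $v$ over its three oriented boundary curves. Choose Humphries generators that include these three curves. Each generator meets each of the three at most once, and has total intersection number zero with them. By \eqref{eq:PL}, the vector $z$ is fixed by $\Mod(Z)$. It is therefore the same for all nonseparating pairs of pants, and so $z\in U_\Pi$.

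Orient $\gamma,\gamma',c$ as the boundary of their pair of pants. Then $\langle\gamma',e\rangle=-\langle\gamma,e\rangle$, and \eqref{eq:PL} gives
\[(T_{\gamma'}T_\gamma^{-1}-1)u=-\langle\gamma,e\rangle\bigl(v(\gamma)+v(\gamma')\bigr)=-\langle\gamma,e\rangle\bigl(z-v(c)\bigr)\in U_\Pi.\qedhere\]
\end{proof}

\section{The Zariski closure of a representation of bounded degree}\label{sec:closure}

\subsection{The Prym representation}\label{sec:prym}
We use the following theorem of Looijenga \cite[Theorem~1.1]{Loo}. Let a finite group $G$ act faithfully on a closed connected oriented surface, preserving the orientation. Suppose that the quotient map is a trivial cover over a copy of $S_2^1$. Then the equivariant homeomorphisms act on integral homology through a finite-index subgroup of the centralizer of $G$ in the integral symplectic group.

Write $\cH=\bigoplus_W W\otimes\cH_W$, where $W$ runs over the irreducible representations of $G$. Let $\bL$ be the derived group of the identity component of the centralizer of $G$ in $\Sp(\cH)$. It is a product with the following factors:
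\begin{itemize}
\item $\Sp(\cH_W)$ for each $W$ of real type;
\item $\SO(\cH_W)$ for each $W$ of quaternionic type;
\item $\SL(\cH_W)$ for each pair $\{W,W^*\}$ with $W\not\cong W^*$.
\end{itemize}
By the Chevalley--Weil formula, both Hodge types occur in $\cH_W$ with multiplicity at least $(g-1)\dim W$. So the natural real form of $\bL$ has no compact factor.

Let $g\ge5s+1$. The twists about good curves are unipotent on $\cH$, so $\Gamma_0(S)$ has connected Zariski closure. Looijenga's theorem, the Borel density theorem and Proposition~\ref{prop:comm} show that this closure is $\bL$. They also show that $\cH$ is a semisimple $\Gamma(S)$-module.

\subsection{The induction}
For a $\Gamma(S)$-module $V$, let $\bM$ be the Zariski closure of the image of $\Gamma_0(S)$ in $\GL(V)\times\GL(\cH)$. Let $\bC$ be the kernel of $\bM\to\bL$. Write $\fm$ and $\fc$ for their Lie algebras.

\begin{proposition}\label{prop:main}
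Let $g\ge12d+5s+5$, and let $V$ be a $\Gamma(S)$-module of degree at most $d$. Then:
\begin{enumerate}
\item[(a)] twists about good curves are unipotent on $V$;
\item[(b)] if $V$ is semisimple, then $\bC$ is finite;
\item[(c)] for each trivial boundary component $c$, the group $P_c(S)$ acts unipotently on $V$.
\end{enumerate}
\end{proposition}

We argue by induction on $d$, for all surfaces with nonempty boundary and connected cover at once. If $d=0$, then $\Gamma_0(S)$ acts trivially, and we are done by Lemma~\ref{lem:push}. For the rest of the section, let $d\ge1$ and assume the proposition for $d-1$.

\begin{lemma}\label{lem:unip}
Let $\Pi$ be a nonseparating pair of pants in a trivial subsurface $Z\cong S_2^1$, with boundary $c,c',c''$. Let $S'=S\setminus\Pi$. Then $P_c(S')$ acts unipotently on $V$. In particular, (a) holds.
\end{lemma}

\begin{proof}
The surface $S'$ has genus $g-2$ and connected cover, so the induction hypothesis applies to it.

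Let $H_1,\dots,H_d$ be disjoint trivial handles in $S'$, and let $\tau$ be an arc in $S'\setminus\bigcup H_j$ from $c$ to some $\partial H_i$. We claim that $Z\supset\Pi$ can be rechosen so that it misses all $H_j$ and meets $\tau$ in an initial segment. This is clear for one such configuration. By Lemma~\ref{lem:trans} and observation (3), the group $\Gamma(S')$ acts transitively on configurations, which proves the claim.

Define
\[V_1=N_cV+N_{c'}V+N_{c''}V,\qquad V_2=V_1+\sum N_{e_1}\cdots N_{e_d}V.\]
The last sum runs over nonseparating curves $e_j$ in disjoint trivial handles $H_j\subset S'$. Both spaces are $\Gamma(S')$-submodules. By the claim, $V_1$ has degree at most $d-1$ over $\Gamma(S')$. By definition, so does $V/V_2$. By induction, $P_c(S')$ acts unipotently on both. It remains to show that it acts trivially on $V_2/V_1$.

Fix the $H_j$ and $e_j$, and let $w\in N_{e_1}\cdots N_{e_d}V$. The cover of $S'\setminus\bigcup H_j$ is connected, and by (3) every lift of $H_i$ is reached by lifting some arc $\tau$ as above. So $P_c(S')$ is generated by two kinds of elements:
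\begin{itemize}
\item the elements of $P_c(S'\setminus\bigcup H_j)$;
\item the pushes $T_{\gamma'}T_\gamma^{-1}$ along loops that follow some $\tau$, run around a standard generator of $\pi_1(H_i)$ meeting $e_i$ at most once, and return along $\tau$.
\end{itemize}
An element of the first kind lies in $\Gamma_0(S\setminus\bigcup H_j)$ by Lemma~\ref{lem:push}. It fixes $w$ because $V$ has degree at most $d$.

For an element of the second kind, choose $Z$ as in the claim. A neighborhood of $Z\cup\tau\cup H_i$ is a trivial $S_3^1$. Its mapping class group acts on $U=\prod_{j\ne i}N_{e_j}V$, and this module satisfies the hypothesis of Lemma~\ref{lem:one}. Since $w\in N_{e_i}U$, that lemma gives $(T_{\gamma'}T_\gamma^{-1}-1)w\in V_1$. This proves the first assertion.

Finally, $T_c\in P_c(S')$, and all good twists are conjugate. So (a) holds.
\end{proof}

Fix the decomposition \eqref{eq:AB}. Let $\bM_I\subset\bM$ be the Zariski closure of $\Gamma_0(A_I)$, and let $\bC_I=\bM_I\cap\bC$. Denote their Lie algebras by $\fm_I$ and $\fc_I$. The groups $\bM$ and $\bM_I$ are connected and perfect, by (a) and Lemma~\ref{lem:trans}. Put
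\[r=2d,\qquad k=3r+2.\]
Then $n=g-2s-1\ge12d+7=2k+3$.

\begin{lemma}\label{lem:kernel}
Let $|I|\le n-2$. Every semisimple element of $\bC_I$ is central in $\bM_I$. The ideal $\fc_I$ consists of nilpotent endomorphisms.
\end{lemma}

\begin{proof}
Choose a trivial $Z\cong S_2^1$ in the complement of $A_I$, and a nonseparating pair of pants $\Pi\subset Z$ with boundary component $c$. Choose a curve $b\subset Z$ meeting $c$ once. Let $Y\subset S\setminus\Pi$ be the union of $A_I$, a collar of $c$, and a band between them that misses $b$. Put $P=P_c(Y)$. This group is normalized by $\Gamma(A_I)$. By Lemma~\ref{lem:unip}, its Zariski closure in $\GL(V)$ is unipotent. Let $\mathfrak u$ be the Lie algebra of that closure. The group $\bM_I$ acts on $\mathfrak u$ by conjugation.

The $\Gamma_0(A_I)$-module $\mathfrak u/[\mathfrak u,\mathfrak u]$ is a quotient of $H_1(P;\CC)$. The group $P$ is a central extension, by $\langle T_c\rangle$, of the fundamental group of the preimage $\widetilde A_I$ of $A_I$. The boundary classes in $H_1(\widetilde A_I;\CC)$ are fixed, and the quotient by them is a summand of $\cH$. Thus every composition factor of $\mathfrak u/[\mathfrak u,\mathfrak u]$ is trivial or occurs in $\cH$. So $\bC_I$ acts trivially on these factors. A semisimple element $t\in\bC_I$ therefore acts trivially on $\mathfrak u/[\mathfrak u,\mathfrak u]$, and hence on $\mathfrak u$. In other words, $t$ commutes with $P$ on $V$. It also commutes with $T_b$, because $b$ is disjoint from $A_I$.

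Let $e\subset A_I$ be good, and let $e'\subset Y$ be a band sum of $e$ and $c$. Then $x=T_{e'}T_e^{-1}$ lies in $P$. The curve $b$ misses $e$ and meets $e'$ once, so
\[xT_bx^{-1}=T_{e'}T_bT_{e'}^{-1}=T_b^{-1}T_{e'}T_b.\]
Hence $T_{e'}$ and $T_e$ lie in the group generated by $P$ and $T_b$. So $t$ commutes with $\Gamma_0(A_I)$ on $V$. Since $t$ is the identity on $\cH$, it is central in $\bM_I$.

It follows that $\bC_I$ is a central extension of a unipotent group. Its identity component thus lies in the radical of $\bM_I$. This radical is unipotent because $\bM_I$ is perfect.
\end{proof}

The next lemma passes from subsurfaces to $S$. Its point is that $\fm$ is spanned as a vector space, and not just generated, by the subalgebras $\fm_J$ with $|J|=k$.

\begin{lemma}\label{lem:span}
We have $\fm=\sum_{|J|=k}\fm_J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, each $\fm_I$ with $|I|\ge2$ is generated by its subalgebras $\fm_{\{i,j\}}$. It is therefore enough to prove that
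\begin{equation}\label{eq:span}
\fm_I=\sum_{J\subset I,\ |J|=k}\fm_J\qquad\text{whenever }|I|=k+2.
\end{equation}
Indeed, \eqref{eq:span} shows that the sum in the lemma is stable under brackets with every $\fm_{\{i,j\}}$. Fix such an $I$, and renumber so that $1,2\in I$.

\emph{Step 1: an action of the symplectic group.}
By Johnson \cite{Johnson}, the Torelli subgroup of $\Mod(B_I)$ is normally generated by a bounding pair map $\nu$ of genus one. We take $\nu$ to be supported in $B_{\{1,2\}}$. It acts trivially on $\cH$. Let $\xi\in\fc_{\{1,2\}}$ be the logarithm of its unipotent part, and let $\mathfrak n\subset\fc_I$ be the ideal of $\fm_I$ generated by $\xi$. By Lemma~\ref{lem:kernel}, this ideal is nilpotent, and $\nu$ acts on $\fm_I$ as $\exp(\operatorname{ad}\xi)$.

Filter $\fm_I$ by
\[\fm_I\supset\mathfrak n\supset[\mathfrak n,\mathfrak n]\supset[\mathfrak n,[\mathfrak n,\mathfrak n]]\supset\cdots,\]
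placing $\mathfrak n$ in degree one. Let $R$ be the associated graded Lie algebra. Then $\nu$ acts trivially on $R$, so $\Mod(B_I)$ acts on $R$ through the integral symplectic group. The module $\End(V)\oplus\End(\cH)$ has degree at most $r$. By (a) and Lemma~\ref{lem:sp}, the action on $R$ extends to $\Sp(E_I)$, and Lemma~\ref{lem:avg} applies to $R$.

For $J\subset I$, let $R_J\subset R$ be the graded subalgebra associated to $\fm_J$ with the induced filtration. The Lie algebra $R$ is generated by its degree zero part and the class of $\xi$. Hence it is generated by the $R_{\{i,j\}}$.

The complement of $B_J$ in $B_I$ has one boundary component and homology $E_{I\setminus J}$. Its mapping class group commutes with $\Gamma(A_J)$. So every vector in $R_J$ is supported on $J$. Also, $R_J$ is stable under $\Sp(E_J)$. If $|J|=|J'|$, then some element of $\Mod(B_I)$ carries $A_J$ to $A_{J'}$. These three facts show that every element of $\Sp(E_I)$ taking $E_J$ to $E_{J'}$ takes $R_J$ to $R_{J'}$.

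\emph{Step 2: brackets do not need large supports.}
Call $y\in R$ \emph{small} if there are sets $O\subset J\subset I$, with $|O|\le2r$ and $|J|=k$, such that $y$ is supported on $O$ and lies in $R_J$. In that case $y\in R_{J'}$ for \emph{every} $J'\supset O$ of size $k$. To see this, apply a permutation that fixes $O$ pointwise and takes $J$ to $J'$.

The elements of $R_{\{i,j\}}$ are small. Let $x\in R_{\{i,j\}}$, and let $y$ be small and supported on $O$. Then $[x,y]$ is supported on $O'=O\cup\{i,j\}$, which has at most $2r+2$ elements. Choose $J\supset O'$ of size $k$. Both $x$ and $y$ lie in $R_J$, so $[x,y]\in R_J$. The set $J\setminus O'$ has at least $r$ elements, and permutations of $J$ preserve $R_J$. By Lemma~\ref{lem:avg}, $[x,y]$ is a sum of small vectors.

The span of the small vectors thus contains the generators of $R$ and is stable under brackets with them. So it equals $R$. This gives $R=\sum_{|J|=k}R_J$, and \eqref{eq:span} follows because the filtration is finite.
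\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Part (a) is contained in Lemma~\ref{lem:unip}. Suppose that $V$ is semisimple. Then $V\oplus\cH$ is semisimple over the normal subgroup $\Gamma_0(S)$. So $\bM$ is reductive and perfect, hence semisimple. The trace form of $V\oplus\cH$ is therefore nondegenerate on $\fm$.

We first show that
\begin{equation}\label{eq:inj}
\fc_I=0\qquad\text{whenever }|I|\le k+1.
\end{equation}
Let $x\in\fc_I$ and $y\in\fm_J$ with $|J|=k$. We have $|I\cup J|\le2k+1\le n-2$. By Lemma~\ref{lem:kernel}, $x$ lies in an ideal of $\fm_{I\cup J}$ consisting of nilpotent endomorphisms, so $\operatorname{tr}(xy)=0$. Lemma~\ref{lem:span} now gives $x=0$.

In particular, the bounding pair map $\nu$ has finite order in $\bM$. By Lemma~\ref{lem:kernel}, it centralizes $\fm_{J\cup\{1,2\}}$ whenever $|J|=k$. By Lemma~\ref{lem:span}, it centralizes $\fm$. Hence $\Mod(B)$ acts on $\fm$ through an algebraic action of $\Sp(E)$. As in Step 1 above, $\fm_J$ is stable under $\Sp(E_J)\times\Sp(E_J^\perp)$, and permutations of the handles permute the $\fm_J$. The ideal $\fc$ is $\Sp(E)$-stable.

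Let $x\in\fc$ be a weight vector of weight $\mu\neq0$ for the standard torus of $\Sp(E)$. We claim that $x=0$. Write $x=\sum_{|J|=k}x_J$, with $x_J\in\fm_J$ of weight $\mu$. There is an orthogonal decomposition
\[\cH=\cH_A\oplus(E\otimes\CC[G]),\]
where $\Mod(B)$ acts trivially on $\cH_A$. The image $\bar x_J$ of $x_J$ in $\End(\cH)$ lies in $\End(\cH_A\oplus(E_J\otimes\CC[G]))$, extended by zero. If $x_J\ne0$, then $\bar x_J\ne0$ by \eqref{eq:inj}. In that case the support $O$ of $\mu$ is a subset of $J$ with one or two elements. Since $\mu\neq0$, we also have
\[\bar x_J\in\End\bigl(\cH_A\oplus(E_O\otimes\CC[G])\bigr).\]
So $\bar x_J$ is fixed by the transposition $\sigma=(i\ j)$ for any $i\in J\setminus O$ and $j\notin J$. Then $\sigma x_J-x_J\in\fc_{J\cup\{j\}}=0$, which shows that $x_J\in\fm_{\sigma J}$. Repeating this step, we place all the $x_J$ in a single $\fm_{J_0}$ with $|J_0|=k$. Thus $x\in\fc_{J_0}=0$, as claimed.

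It follows that $\Sp(E)$ acts trivially on $\fc$. So some good twist centralizes $\fc$. The conjugates of this twist in $\Gamma_0(S)$ generate $\Gamma_0(S)$, so $\fc$ is central in the semisimple Lie algebra $\fm$. Hence $\fc=0$, which proves (b).

For (c), we may replace $V$ by its semisimplification. By Lemma~\ref{lem:push}, the group $P_c(S)$ maps to the finite group $\bC$. It is generated by elements $T_{\gamma'}T_\gamma^{-1}$, and these are unipotent by (a). So it acts trivially on the semisimplification. This completes the induction.
\end{proof}

\section{The classification and families of abelian varieties}\label{sec:proofs}

Suppose first that $S$ is closed, and let $S^\circ$ be the complement of an open disk. The map $\Gamma(S^\circ)\to\Mod(\wS,G)$ is surjective. Indeed, an equivariant homeomorphism can be isotoped to cover the identity on the disk, and its action on the fiber can then be cancelled by pushing the disk around a loop. This map preserves $\cH$ and bounds on the degree. So in Theorems~\ref{thm:dim} and~\ref{thm:deg} we may assume that $\partial S\ne\emptyset$. When $S$ is closed, we write $\Gamma_0(S)$ for the image of $\Gamma_0(S^\circ)$.

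\begin{proposition}\label{prop:iso}
Let $g\ge12d+5s+5$, and let $V$ be a semisimple $\Gamma(S)$-module of degree at most $d$. Then $\bM\to\bL$ is an isomorphism.
\end{proposition}

\begin{proof}
We may assume $d\ge1$. By Proposition~\ref{prop:main}, $V$ is a representation of the simply connected cover $\widetilde\bL$ of $\bL$. We must show that it descends to $\bL$. If it does not, then for some quaternionic $W$ it contains an irreducible representation of $\operatorname{Spin}(\cH_W)$ that does not factor through $\SO(\cH_W)$. The weights of such a representation include those of a spin or half-spin representation.

Lift $\Sp(E)\subset\bL$ to $\widetilde\bL$. The resulting action on $V$ agrees with that of $\Mod(B)$, since unipotent elements lift uniquely through an isogeny. Let $\eta\in\mathfrak{sp}(E)$ have eigenvalues $\pm1$ on each $E_i$. By Lemma~\ref{lem:sp}, the eigenvalues of $\eta$ on $V$ are at most $d$.

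On $\cH_W$, the eigenvalues $1$ and $-1$ of $\eta$ each have multiplicity $n\dim W\ge2n$, and all other eigenvalues are zero. So $\eta$ has an eigenvalue at least $n-1$ on each spin or half-spin representation. On any representation of the other simple factors, $\eta$ has trace zero and so has a nonnegative eigenvalue. Hence $\eta$ has an eigenvalue at least $n-1>d$ on $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
By Proposition~\ref{prop:iso}, the restriction of $V$ to $\Gamma_0(S)$ is an algebraic representation of $\bL$. The $\bL$-module $\cH$ is faithful and self-dual, so
\[\Hom_{\Gamma_0(S)}(V,\cH^{\otimes m})\neq0\]
for some $m$. The group $\Gamma(S)/\Gamma_0(S)$ acts on this space, and it is abelian by Proposition~\ref{prop:comm}. A common eigenvector gives an embedding of a character twist of $V$ into the semisimple module $\cH^{\otimes m}$.
\end{proof}

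\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Put $d=\lfloor\log_6\dim V\rfloor$. Since $12/\log_26<5$, the hypothesis gives $g\ge12d+5s+5$. By Lemma~\ref{lem:dim}, $V$ has degree at most $d$, so Theorem~\ref{thm:deg} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
Here $s\le2$, and
\[\bL=\Sp(\cH_0)\times\prod_{j=1}^{(p-1)/2}\SL(\cH_j).\]
Let $V'$ be an irreducible $\bL$-constituent of the given representation $V$. It extends to $\Sp(\cH_0)\times\prod\GL(\cH_j)$, and hence to $\Mod(\wS,G)$. A common eigenvector in $\Hom_{\bL}(V',V)$ identifies $V$ with a character twist of $V'$. There are $p^2$ characters by \cite[Theorem~1.3]{ZhongAb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:av}]
Let $V$ be the monodromy representation on the first complex homology of the fibers of $\mathcal A$. It is semisimple by Deligne \cite[\S4.2]{Deligne}. In case (1), it satisfies the hypothesis of Proposition~\ref{prop:iso}, as in the proof of Theorem~\ref{thm:dim}.

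In case (2), let $c$ and $c'$ be good curves in disjoint trivial handles. Pinching $c$, or $c$ and $c'$ together, realizes $T_c$ and $T_cT_{c'}$ as monodromies over punctured disks in $\mathcal R$. A unipotent local monodromy $T$ of a family of abelian varieties satisfies $(T-1)^2=0$. Therefore
\[0=(T_cT_{c'}-1)^2=2N_cN_{c'}.\]
So $V$ has degree at most one, and Proposition~\ref{prop:iso} again applies.

The identity component of the Zariski closure of $\Mod(\wS,G)$ on $V\oplus\cH$ is semisimple \cite[\S4.2]{Deligne}. It contains $\bM\cong\bL$ with abelian quotient, so it equals $\bL$. After passing to a finite abelian cover $\mathcal R'$ of $\mathcal R$, we may thus assume that the whole Zariski closure is $\bL$.

At a Hodge-generic point, the Hodge grading of $V\oplus\cH$ normalizes $\bL$ \cite{Andre}. Write the grading operator as $\eta+\eta'$, where $\eta\in\operatorname{Lie}\bL$ and $\eta'$ commutes with $\bL$. On each $\cH_W$, the element $\eta$ has two eigenvalues. They differ by one, and each has multiplicity at least $g-1$.

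On an irreducible constituent of $V$, the eigenvalues of $\eta$ differ by at most one. Each simple factor of $\bL$ that acts nontrivially contributes at least one to this difference. For each of our classical factors, the contribution is exactly one only on the standard representation and its dual. This can be read off from highest weights, as in Satake's classification \cite{Satake}. Hence every nontrivial constituent of $V$ is isomorphic to some $\cH_W$.

We now work with rational variations of Hodge structure on $\mathcal R'$. By the theorem of the fixed part \cite[\S4.1]{Deligne}, we have $V=V^{\bL}\oplus V'$ with $V^{\bL}$ constant. The evaluation map
\[\Hom_{\bL}(\cH,V')\otimes\cH\longrightarrow V'\]
is a surjective morphism of variations. Both Hodge types occur in each constituent of $\cH$ and of $V'$, so $\Hom_{\bL}(\cH,V')$ is purely of type $(0,0)$. Thus $V'$ is a direct summand of a sum of copies of $\cH$, as a variation. The theorem follows from the equivalence between abelian schemes up to isogeny and polarizable rational variations of type $\{(-1,0),(0,-1)\}$ that admit a lattice \cite[\S4.4]{Deligne}.
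\end{proof}

\end{document}
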